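\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{Theo}{Theorem}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\G}{\mathcal G}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\toD}{\xrightarrow{\ \mathcal D\ }}

\begin{document}
\title{\bf Inference and change-point tests for Poisson autoregressions with arbitrarily slow memory decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}: We study estimation and change-point testing in Poisson autoregressions of infinite order. The existing root-$n$ theory requires Lipschitz coefficients that decay, roughly, faster than $j^{-3/2}$. We remove this requirement. The effect of the unobserved past on the score is shown to be deterministic to first order. Subtracting it gives an estimator that is asymptotically normal, with the inverse Fisher information as covariance, without any rate of decay. The associated change-point statistics keep their Brownian bridge limits. For the uncorrected maximum likelihood estimator we give a necessary and sufficient condition for asymptotic normality. In linear models with decay $j^{-\gamma}$, $1<\gamma<3/2$, its error has exact order $n^{1-\gamma}$ and the size of the uncorrected tests tends to one. We also answer two questions of Doukhan and Kengne, on the joint limit of their statistics and on consistency against multiple changes.

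\section{Introduction}

The intensity of a series of counts, such as numbers of transactions or of infections, may depend on a long stretch of its past. Let $(Y_t)_{t\in\Z}$ take values in $\N=\{0,1,\dots\}$ and let $\mathcal F_t=\sigma(Y_s,\ s\le t)$. We consider the model
\begin{equation}\label{model}
Y_t\mid\mathcal F_{t-1}\sim\text{Poisson}(\lambda_t),\qquad \lambda_t=f_{\theta_0}(Y_{t-1},Y_{t-2},\dots),
\end{equation}
where $\theta_0$ belongs to a compact set $\Theta\subset\R^d$. Write $\alpha_j$ for the Lipschitz coefficient of $f_\theta$ in its $j$th argument.

Fokianos \emph{et al.} \cite{FRT} developed likelihood inference for first-order recursions. For infinitely many lags, Doukhan and Wintenberger \cite{DW} and Doukhan \emph{et al.} \cite{DFT} obtained a stationary solution under the contraction condition $\sum_j\alpha_j<1$. Doukhan and Kengne \cite{DK} studied the maximum likelihood estimator (MLE) computed with zeros in place of $Y_0,Y_{-1},\dots$ They obtained consistency when $\sum_j\alpha_j\log j<\infty$. They obtained asymptotic normality, and two tests for parameter change, when
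\begin{equation}\label{old}
\sum_{j\ge1}\sqrt j\,\alpha_j<\infty
\end{equation}
and the first two derivatives of $f_\theta$ satisfy the same condition.

Later work relaxed the Poisson assumption but kept this barrier. Ahmad and Francq \cite{AF} require truncation errors of order $t^{-h}$ with $h>1/2$. Diop and Kengne \cite{DiK1,DiK2} require coefficients $O(j^{-\gamma})$ with $\gamma>3/2$. The same exponent appears for real-valued causal processes in Bardet and Wintenberger \cite{BW}, and for ARCH($\infty$) models in Robinson and Zaffaroni \cite{RZ}, who argue informally that a bias arises when the decay is slower. For long-memory LARCH models, Beran and Sch\"utzner \cite{BS} avoid the difficulty by keeping only the end of the sample in the criterion, which loses the rate $\sqrt n$.

Our first contribution is that model (\ref{model}) needs no decay condition at all. We correct the MLE and prove the central limit theorem of \cite{DK}, with the same covariance, for all summable Lipschitz coefficients (Theorem \ref{main}). The correction cannot be dispensed with. The uncorrected MLE satisfies this theorem if $\sum_{j\ge n}\alpha_j=o(n^{-1/2})$, which is weaker than (\ref{old}), and in linear models this condition is necessary (Theorem \ref{sharp}). The covariance is optimal under a mild condition that covers all monotone coefficients (Theorem \ref{lan}).

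Our second contribution concerns testing. Once corrected, the statistics of \cite{DK} have their usual null limits, with no decay condition and no trimming. We find the joint limit of the two statistics $Q^{(1)}_n$ and $Q^{(2)}_n$, which was left open in \cite[Section 4.1]{DK}. Consistency of the statistic $C_n$ against multiple changes was left open in \cite[Section 5]{DK}. We prove it for models affine in $\theta$ and disprove it in general. A scan statistic is consistent against all these alternatives.

Centring a score by its expectation is a classical device (McCullagh and Tibshirani \cite{MT}), as is iterating a bias correction (Kuk \cite{Kuk}). Our proofs use the Poisson coupling familiar from Hawkes processes \cite{BM} and the martingale projections of Hannan \cite{Han} and Wu \cite{Wu}. The new estimates are that summability alone makes the truncation error of the score fluctuate by $o_P(\sqrt n)$, and makes its mean $o(n)$-Lipschitz in $\theta$. They rely on the conditional law being specified, so our results do not cover the semiparametric setting of \cite{AF,DiK1,DiK2}.

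Section \ref{s2} gives the assumptions and examples. Section \ref{s3} treats estimation and Section \ref{s4} treats the tests. All proofs are in Section \ref{s5}.

\section{Assumptions and examples}\label{s2}

\subsection{Assumptions}

We use the following notation.
\begin{enumerate}
\item $|\cdot|$ is the Euclidean or operator norm, $\|g\|_\Theta=\sup_{\theta\in\Theta}|g(\theta)|$, and $\|\cdot\|_p$ is the $L^p$ norm.
\item $\partial$ denotes differentiation with respect to $\theta$.
\item A \emph{segment} is a set $T=T_{k,k'}=\{k,\dots,k'\}$ with $1\le k\le k'$, and $|T|$ is its cardinality.
\item $\lambda_t(\theta)=f_\theta(Y_{t-1},Y_{t-2},\dots)$ and $\wh\lambda_t(\theta)=f_\theta(Y_{t-1},\dots,Y_1,0,\dots)$.
\end{enumerate}
The assumptions are those of \cite{DK}, without the conditions on the rate of decay.

\medskip\noindent\textbf{Assumption A$_i(\Theta)$} ($i=0,1,2$): The map $\theta\mapsto f_\theta(y)$ is of class $C^i$, $\|\partial^if_\theta(0)\|_\Theta<\infty$, and
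\[
\|\partial^if_\theta(y)-\partial^if_\theta(y')\|_\Theta\le\sum_{j\ge1}\alpha^{(i)}_j|y_j-y'_j|,
\]
where $\sum_j\alpha_j^{(0)}<1$ and $\sum_j\alpha^{(i)}_j<\infty$ for $i=1,2$.

\smallskip\noindent\textbf{Assumption D$(\Theta)$}: $f_\theta\ge\underline c>0$ for all $\theta\in\Theta$.

\smallskip\noindent\textbf{Assumption Id$(\Theta)$}: If $\lambda_0(\theta)=\lambda_0(\theta_0)$ a.s., then $\theta=\theta_0$.

\smallskip\noindent\textbf{Assumption Var$(\Theta)$}: If $\theta\in\Theta$ and $u^\top\partial\lambda_0(\theta)=0$ a.s., then $u=0$.

\medskip
The function $f_\theta$ need only be defined on integer sequences with $\sum_j\alpha^{(i)}_jy_j<\infty$, $i=0,1,2$. We write \textbf{(H)} for these assumptions together with the requirement that $\theta_0$ be interior to $\Theta$. Put
\[
\alpha_j=\alpha_j^{(0)},\qquad a=\sum_{j\ge1}\alpha_j<1,\qquad r_t=\sum_{j\ge t}\alpha_j .
\]

Let $(N_t)_{t\in\Z}$ be independent Poisson processes of unit intensity. By \cite{DW,DFT}, under A$_0(\Theta)$ the equation
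\begin{equation}\label{rec}
Y^\theta_t=N_t\big(f_\theta(Y^\theta_{t-1},Y^\theta_{t-2},\dots)\big)
\end{equation}
has a stationary solution with moments of all orders, in which $Y_t^\theta$ is a fixed measurable function of $(N_t,N_{t-1},\dots)$. This is the process (\ref{model}) with parameter $\theta$. We write $E_\theta$ for expectation under its law, and $Y=Y^{\theta_0}$.

\subsection{Examples}

\paragraph{Linear Poisson autoregression.} Let $\theta=(\omega,\vartheta)$ and
\begin{equation}\label{lin}
f_\theta(y)=\omega+\sum_{j\ge1}\beta_j(\vartheta)y_j,\qquad \omega\ge\underline c,\quad\beta_j\ge0 .
\end{equation}
Here $\alpha^{(i)}_j=\|\partial^i\beta_j\|_\Theta$. An almost sure relation $c_0+\sum_{j\ge1}c_jY_{-j}=0$ with summable coefficients forces all $c_j$ to vanish, since otherwise some $Y_{-j}$ would be a function of its past. So Id$(\Theta)$ and Var$(\Theta)$ hold if $\vartheta\mapsto(\beta_j(\vartheta))_j$ and its differential are injective.

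\paragraph{Hyperbolic memory.} In (\ref{lin}) take $\beta_j=\beta j^{-\gamma}$. Let $(\omega,\beta,\gamma)$ range over a compact box in $(0,\infty)^2\times(1,\infty)$ with $\beta_{\max}\sum_jj^{-\gamma_{\min}}<1$. Then (H) holds at every interior point, whereas (\ref{old}) excludes $1<\gamma\le3/2$.

\section{Likelihood inference}\label{s3}

Put $\ell_t(\theta)=Y_t\log\lambda_t(\theta)-\lambda_t(\theta)$ and $\wh\ell_t(\theta)=Y_t\log\wh\lambda_t(\theta)-\wh\lambda_t(\theta)$. The MLE on a segment $T$ is
\[
\wh\theta(T)\in\operatorname*{argmax}_{\theta\in\Theta}\wh L(T,\theta),\qquad \wh L(T,\theta)=\sum_{t\in T}\wh\ell_t(\theta).
\]
Maximizers are always chosen measurably. The truncated score is not centred. Its mean is
\begin{equation}\label{bias}
B(T,\theta)=\sum_{t\in T}b_t(\theta),\qquad
b_t(\theta)=E_\theta\,\partial\wh\ell_t(\theta)=E_\theta\Big[\big(\lambda_t(\theta)-\wh\lambda_t(\theta)\big)\frac{\partial\wh\lambda_t(\theta)}{\wh\lambda_t(\theta)}\Big].
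\end{equation}
This function is determined by the model and does not involve the data. Define the \emph{corrected estimator} $\wt\theta(T)$ by
\begin{equation}\label{est}
\theta^{(0)}=\wh\theta(T),\qquad
\theta^{(i+1)}\in\operatorname*{argmax}_{\theta\in\Theta}\big\{\wh L(T,\theta)-\theta^\top B(T,\theta^{(i)})\big\},\qquad
\wt\theta(T)=\theta^{(\lceil\log|T|\rceil)} .
\end{equation}
Finally, let
\[
S(T)=\sum_{t\in T}\partial\ell_t(\theta_0),\qquad
\Sigma=E\Big[\frac{\partial\lambda_0(\theta_0)\,\partial\lambda_0(\theta_0)^\top}{\lambda_0(\theta_0)}\Big].
\]

\begin{Theo}\label{cons}
Assume (H). For all $\eps,p>0$ there is $C$ such that, for every segment $T$,
\[
P\big(|\wh\theta(T)-\theta_0|>\eps\big)+P\big(|\wt\theta(T)-\theta_0|>\eps\big)\le C|T|^{-p}.
\]
In particular, both estimators are strongly consistent on $T_{1,n}$. The bound for $\wh\theta$ needs only A$_0(\Theta)$, D$(\Theta)$ and Id$(\Theta)$.
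\end{Theo}

The next theorem is our main result.

\begin{Theo}\label{main}
Assume (H). For any segments $T_n$ with $|T_n|\to\infty$,
\[
\sqrt{|T_n|}\,\big(\wt\theta(T_n)-\theta_0\big)=\Sigma^{-1}\frac{S(T_n)}{\sqrt{|T_n|}}+o_P(1)\toD\mathcal N(0,\Sigma^{-1}).
\]
\end{Theo}

We can also say exactly when the correction may be omitted.

\begin{Theo}\label{sharp}
Assume (H), and let $|T_n|\to\infty$.
\begin{enumerate}
\item The convergence $\sqrt{|T_n|}(\wh\theta(T_n)-\theta_0)\toD\mathcal N(0,\Sigma^{-1})$ holds if and only if $B(T_n,\theta_0)=o(\sqrt{|T_n|})$. In particular, it holds if
\begin{equation}\label{new}
r_n=o(n^{-1/2}).
\end{equation}
\item In model (\ref{lin}) with $T_n=T_{1,n}$, it holds if and only if $\sum_{j\ge n}\beta_j(\vartheta_0)=o(n^{-1/2})$.
\item In model (\ref{lin}) with $\beta_j(\vartheta_0)\asymp j^{-\gamma}$ and $1<\gamma<3/2$, there are $c,C>0$ such that
\[
P\big(cn^{1-\gamma}\le|\wh\theta(T_{1,n})-\theta_0|\le Cn^{1-\gamma}\big)\to1 .
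\]
\end{enumerate}
\end{Theo}

The law of the unobserved past depends on $\theta$, so the sample could conceivably carry more information than $n\Sigma$. The following result excludes this. Let $P^n_\theta$ be the exact law of $(Y^\theta_1,\dots,Y^\theta_n)$.

\begin{Theo}\label{lan}
Assume (H) and
\begin{equation}\label{sq}
\sum_{j\ge n}\alpha_j^2=o(n^{-1/2}).
\end{equation}
Then, for every bounded sequence $(h_n)$ in $\R^d$, under $P^n_{\theta_0}$,
\[
\log\frac{dP^n_{\theta_0+h_n/\sqrt n}}{dP^n_{\theta_0}}=\sqrt n\,h_n^\top\Sigma\big(\wt\theta(T_{1,n})-\theta_0\big)-\tfrac12h_n^\top\Sigma h_n+o_P(1).
\]
\end{Theo}

Thus the exact model is locally asymptotically normal. By Le Cam's third lemma and the convolution theorem \cite[Chapters 6--9]{vdV}, $\wt\theta(T_{1,n})$ is regular and efficient.

\begin{rem}
\begin{enumerate}
\item Condition (\ref{new}) allows $\alpha_j\asymp j^{-3/2}/\log j$, which violates (\ref{old}). It imposes no rate on $\alpha^{(1)}_j$ or $\alpha^{(2)}_j$.
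\item Condition (\ref{sq}) follows from summability if $\alpha_j=O(j^{-1/2})$, and so holds for all non-increasing coefficients. We have not proved Theorem \ref{lan} for the lacunary sequences that violate it. No other result uses (\ref{sq}).
\item Theorem \ref{cons} gives almost sure convergence whenever $|T_n|\ge n^\delta$ for some $\delta>0$. Some growth is needed: an i.i.d.\ Poisson sequence vanishes on $T_{n,n+[\log\log n]}$ for infinitely many $n$.
\end{enumerate}
\end{rem}

\section{Testing for parameter changes}\label{s4}

Given $Y_1,\dots,Y_n$, we test the following hypotheses.
\begin{enumerate}
\item[H$_0$:] The observations come from the stationary process (\ref{model}).
\item[H$_1$:] There are $K\ge2$, times $0=t_0^*<\dots<t_K^*=n$ and parameters $\theta_1^*,\dots,\theta_K^*$, with $\theta^*_j\ne\theta^*_{j+1}$, such that the parameter is $\theta_j^*$ on $T_j^*=T_{t_{j-1}^*+1,t_j^*}$.
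\end{enumerate}
Let $\wh\Sigma(T)$ be the average over $t\in T$ of $\partial\wh\lambda_t\,\partial\wh\lambda_t^\top/\wh\lambda_t$, evaluated at $\wh\theta(T)$. We let $\wh\Sigma_n$ be either $\wh\Sigma(T_{1,n})$ or, as in \cite{DK}, $\frac12[\wh\Sigma(T_{1,u_n})+\wh\Sigma(T_{u_n+1,n})]$ with $u_n\to\infty$ and $u_n=o(n)$. Write $|x|_n^2=x^\top\wh\Sigma_nx$.

Let $q:(0,1)\to(0,\infty)$ be continuous, non-decreasing near $0$ and non-increasing near $1$. We impose the integral condition of Cs\"org\H{o} \emph{et al.} \cite{CCHM}:
\[
\int_0^1\frac1{\tau(1-\tau)}\exp\Big(-\frac{c\,q^2(\tau)}{\tau(1-\tau)}\Big)d\tau<\infty\quad\text{for some }c>0 .
\]
Let $1\le v_n=o(n)$; the choice $v_n=1$ is allowed. With $k$ ranging over $v_n\le k\le n-v_n$, and $T$ over all segments in $T_{1,n}$, define
\begin{align*}
\wt C_n&=\max_k\frac{k^2(n-k)^2}{n^3q^2(k/n)}\big|\wt\theta(T_{1,k})-\wt\theta(T_{k+1,n})\big|_n^2,
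&\wt M_n&=\max_T\frac{|T|^2}n\big|\wt\theta(T)-\wt\theta(T_{1,n})\big|_n^2,\\
\wt Q^{(1)}_n&=\max_k\frac{k^2}{n}\big|\wt\theta(T_{1,k})-\wt\theta(T_{1,n})\big|_n^2,
&\wt Q^{(2)}_n&=\max_k\frac{(n-k)^2}{n}\big|\wt\theta(T_{k+1,n})-\wt\theta(T_{1,n})\big|_n^2,
\end{align*}
and $\wt Q_n=\max(\wt Q_n^{(1)},\wt Q_n^{(2)})$. A hat in place of the tilde means that $\wh\theta$ is used. Thus $\wh C_n$ and $\wh Q_n$ are the statistics of \cite{DK}. The scan statistic is a variant of the epidemic-change statistic of \cite{DiK2}.

\subsection{Asymptotic behavior under the null hypothesis}

Let $W_d$ be a $d$-dimensional Brownian bridge and $\Xi=\sup_\tau|W_d(\tau)|^2$.

\begin{Theo}\label{null}
Assume (H) and H$_0$.
\begin{enumerate}
\item We have
\[
\wt C_n\toD\sup_{0<\tau<1}\frac{|W_d(\tau)|^2}{q^2(\tau)},\qquad
(\wt Q_n^{(1)},\wt Q_n^{(2)})\toD(\Xi,\Xi),\qquad
\wt M_n\toD\sup_{\sigma<\tau}|W_d(\tau)-W_d(\sigma)|^2 .
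\]
\item Under (\ref{new}), the uncorrected statistics have the same limits.
\item In model (\ref{lin}) with $\beta_j(\vartheta_0)\asymp j^{-\gamma}$ and $1<\gamma<3/2$, both $\wh C_n$ and $\wh Q_n$ tend to infinity in probability.
\end{enumerate}
\end{Theo}

In particular $\wt Q_n\toD\Xi$. The $(1-\alpha)$-quantile of $\Xi$ therefore gives asymptotic size $\alpha$, and the $(1-\alpha/2)$-quantile used in \cite{DK} gives size $\alpha/2$.

\subsection{Asymptotic behavior under the alternative}

\noindent\textbf{Assumption B}: $t_j^*=[n\tau_j^*]$ with $0=\tau_0^*<\dots<\tau_K^*=1$, and (H) holds with $\theta_0=\theta_j^*$ for each $j$. Moreover, one of the following holds.
\begin{enumerate}
\item[(a)] $Y_t=Y^{(j)}_t$ on $T_j^*$, where $Y^{(j)}$ has the law of $Y^{\theta_j^*}$. The dependence between the $Y^{(j)}$ is arbitrary.
\item[(b)] $Y_t=Y_t^{\theta_1^*}$ for $t\le0$, and $Y_t=N_t(f_{\theta_j^*}(Y_{t-1},Y_{t-2},\dots))$ on $T_j^*$.
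\end{enumerate}
Scheme (a) is that of \cite{DK}. In scheme (b) the process keeps its past after a break. Put $L_j(\theta)=E_{\theta_j^*}\ell_0(\theta)$.

\begin{Theo}\label{alt}
Assume H$_1$ and B. There is $c>0$ such that the following hold.
\begin{enumerate}
\item $P(\wt M_n\ge cn)\to1$.
\item If $\theta_1^*\ne\theta_K^*$, or if $\partial L_j(\theta_1^*)\ne0$ for some $j$, then $P(\min(\wt C_n,\wt Q_n)\ge cn)\to1$. The second condition always holds if $\Theta$ is convex and $f_\theta$ is affine in $\theta$.
\end{enumerate}
The same is true of the uncorrected statistics.
\end{Theo}

The hypothesis in the second part cannot simply be dropped.

\begin{Prop}\label{counter}
Let $f_\theta(y)=1+\theta-3\theta^2+\theta^2y_1$, $\Theta=[-1/4,2/3]$ and $q\equiv1$. Take scheme (a) with $(\theta_1^*,\theta_2^*,\theta_3^*)=(0,1/2,0)$ and $(\tau_1^*,\tau_2^*)=(1/2-\delta,1/2+\delta)$. Then B holds. If $\delta>0$ is small enough, $\wh C_n$, $\wh Q_n$, $\wt C_n$ and $\wt Q_n$ are all bounded in probability.
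\end{Prop}

\section{Proofs of the main results}\label{s5}

The constants $c,C$ may change from line to line. They never depend on $t$, $T$ or $n$.

\subsection{Preliminary lemmas}

Let $\bar c=\|f_\theta(0)\|_\Theta$. For each integer $p\ge1$ there is $c_p$ such that every Poisson variable $Z$ with mean at most $\bar c+\sum_j\alpha_jz_j$, where $z_j\ge0$, satisfies
\begin{equation}\label{drift}
E(Z+1)^p\le c_p+\sum_j\alpha_jz_j^p .
\end{equation}
This is clear for $p=1$. For $p\ge2$, the left side is a monic polynomial of degree $p$ in the mean. Jensen's inequality gives $(\sum_j\alpha_jz_j)^p\le a^{p-1}\sum_j\alpha_jz_j^p$, and the factor $a^{p-1}<1$ absorbs the lower-order terms. In particular $E_\theta Y_0^p\le c_p/(1-a)$ for all $\theta$.

Put $w_0=1$, $w_j=\alpha_j^{(0)}+\alpha_j^{(1)}+\alpha_j^{(2)}$ for $j\ge1$, and $\bar w_t=\sum_{j\ge t}w_j$. For $y=(y_0,y_1,\dots)$, put
\[
|y|_w=\sum_{j\ge0}w_j|y_j|,\quad V(y)=1+|y|_w,\quad \rho_t(y)=\sum_{j\ge t}w_jy_j,\quad y^{[t]}=(y_0,\dots,y_{t-1},0,\dots).
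\]
Bold letters denote histories, as in $\bY_t=(Y_t,Y_{t-1},\dots)$. Call $g$ \emph{regular with constant $c$} if $|g(0)|\le c$ and
\[
|g(y)-g(y')|\le c\,V(y\vee y')^3\,|y-y'|_w .
\]
Then $y\mapsto g(y^{[t]})$ is regular with the same constant. Moreover, uniformly in the true parameter,
\begin{equation}\label{trunc}
|g(y^{[t]})-g(y)|\le cV(y)^3\rho_t(y),\qquad \|V(\bY_s)^3\rho_t(\bY_s)\|_p\le C_p\bar w_t .
\end{equation}

With $f_\theta$ evaluated at $(y_1,y_2,\dots)$, let $\ell(y,\theta)=y_0\log f_\theta-f_\theta$ and $\Gamma(y,\theta)=\partial f_\theta\,\partial f_\theta^\top/f_\theta$. Then
\[
\partial\ell=\Big(\frac{y_0}{f_\theta}-1\Big)\partial f_\theta,\qquad
\partial^2\ell=\Big(\frac{y_0}{f_\theta}-1\Big)\partial^2f_\theta-\frac{y_0}{f_\theta^2}\,\partial f_\theta\,\partial f_\theta^\top .
\]
The functions $y_0$, $\log f_\theta$, $\partial^if_\theta$, $1/f_\theta$ and $1/f_\theta^2$ are Lipschitz for $|\cdot|_w$, and the last two are bounded. Hence $\ell$, $\partial\ell$, $\partial^2\ell$ and $\Gamma$ are regular, uniformly in $\theta$. Note that $\ell_t(\theta)=\ell(\bY_t,\theta)$ and $\wh\ell_t(\theta)=\ell(\bY_t^{[t]},\theta)$.

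We must control the difference of two trajectories against polynomial weights. H\"older's inequality would destroy summability, so we use a norm adapted to the dynamics. Let $Y,Y'$ be $\N$-valued sequences adapted to a filtration $(\mathcal H_t)$, with moments of each order bounded in $t$. Say that they are \emph{coupled at time $t$} if $N_t$ is independent of $\mathcal H_{t-1}$ and
\[
Y_t=N_t(\lambda_t),\quad Y_t'=N_t(\lambda_t'),\qquad\text{where }\lambda_t=f_\theta(Y_{t-1},\dots),\quad\lambda'_t=f_{\theta'}(Y'_{t-1},\dots).
\]
Put $D_t=|Y_t-Y'_t|$, $Z_t=Y_t\vee Y_t'$ and $\kappa=\max(1,c_4/(1-a))$. For a random variable $\zeta\ge0$, define
\[
\nu(\zeta)=\max\Big\{\kappa E\zeta,\ \sup_{s\in\Z}E(\zeta Z_s^4)\Big\}.
\]
The functional $\nu$ is monotone, positively homogeneous and countably subadditive. Also $\nu(\zeta)\le C_r\|\zeta\|_r$ for $r>1$. The inequalities of H\"older and Minkowski for the measure $\zeta\,dP$ give
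\begin{equation}\label{weight}
E\big[\zeta\,V(\bZ_t)^3(1+Z_s)\big]\le C\nu(\zeta)\qquad\text{for all }s,t.
\end{equation}

\begin{lem}\label{coup}
Suppose that $Y,Y'$ are coupled at all times $s\ge t$. If $\xi\ge0$ is $\mathcal H_{t-1}$-measurable, then $\nu(\xi D_t)\le\nu(\xi|\lambda_t-\lambda_t'|)$.
\end{lem}

\begin{proof}
Let $\Delta=|\lambda_t-\lambda'_t|$ and $v=\nu(\xi\Delta)$. Given $\mathcal H_{t-1}$, the variables $D_t$ and $Z_t-D_t$ are independent and Poisson, and $D_t$ has mean $\Delta$. Hence $E(\xi D_t)\le v/\kappa$, and $E(\xi D_tZ_s^4)=E(\xi\Delta Z_s^4)\le v$ for $s<t$.

For $s\ge t$, the variable $Z_s$ is conditionally Poisson with mean at most $\bar c+\sum_j\alpha_jZ_{s-j}$. A Poisson variable $D$ with mean $\Delta$ satisfies $E[Dg(D)]=\Delta Eg(D+1)$. Together with (\ref{drift}), this gives
\[
E(\xi D_tZ_t^4)=E\big(\xi\Delta(Z_t+1)^4\big)\le c_4v/\kappa+av\le v .
\]
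For $s>t$, (\ref{drift}) and induction on $s$ give
\[
E(\xi D_tZ_s^4)\le c_4E(\xi D_t)+\sum_j\alpha_jE(\xi D_tZ_{s-j}^4)\le v .\qedhere
\]
\end{proof}

Define $\psi_0=1$ and $\psi_t=\sum_{j=1}^t\alpha_j\psi_{t-j}$, so that $\sum_t\psi_t=1/(1-a)$. Let $\G_t=\sigma(N_s,\ s\le t)$ and $\Pi_t=E(\cdot|\G_t)-E(\cdot|\G_{t-1})$.

\begin{lem}\label{proj}
There are variables $\chi^{(i)}_t=\chi^{(i)}(N_{t-i},N_{t-i-1},\dots)$, $i\ge0$, such that $\sum_i\|\chi_0^{(i)}\|_p<\infty$ for all $2\le p<\infty$, and
\[
|\Pi_{t-i}\,g(\bY_t)|\le c\,\chi_t^{(i)}
\]
for every $g$ that is regular with constant $c$.
\end{lem}

\begin{proof}
Construct $Y'$ as $Y$, with $N_0$ replaced by an independent copy $N_0'$, and take $\mathcal H_t=\G_t\vee\sigma(N_0')$. The sequences agree before time $0$ and are coupled at all times $t\ge1$. Let $\xi\ge0$ be $\G_0$-measurable with $\|\xi\|_{p/(p-1)}\le1$. Then $\nu(\xi D_0)\le C_p$. Lemma \ref{coup} gives $\nu(\xi D_t)\le\sum_{j=1}^t\alpha_j\nu(\xi D_{t-j})$ for $t\ge1$. Thus $\nu(\xi D_t)\le C_p\psi_t$.

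Since $\Pi_0g(\bY_i)=E[g(\bY_i)-g(\bY_i')|\G_0]$, we may take
\[
\chi_i^{(i)}=E\Big[V(\bZ_i)^3\sum_{j=0}^iw_jD_{i-j}\,\Big|\,\G_0\Big]
\]
and define $\chi_t^{(i)}$ by shifting. By (\ref{weight}) and duality, $\|\chi_i^{(i)}\|_p\le C_p\sum_{j=0}^iw_j\psi_{i-j}$. This is summable in $i$.
\end{proof}

The tail $\sigma$-field of $(N_t)$ is trivial, so $g(\bY_t)-Eg(\bY_t)=\sum_{i\ge0}\Pi_{t-i}g(\bY_t)$ in every $L^p$. For fixed $i$, the terms are martingale differences in $t$. Burkholder's inequality therefore gives, for functions $g_t$ regular with a common constant,
\begin{equation}\label{burk}
\Big\|\sum_{t\in T}\big(g_t(\bY_t)-Eg_t(\bY_t)\big)\Big\|_p\le C_p\sqrt{|T|}.
\end{equation}

\begin{lem}\label{ulln}
Let $H$ be $\ell$, $\partial^2\ell$ or $\Gamma$. For all $\eps,p>0$ there is $C$ such that, for every segment $T$,
\[
P\Big(\Big\|\frac1{|T|}\sum_{t\in T}H(\bY_t^{[t]},\theta)-EH(\bY_0,\theta)\Big\|_\Theta>\eps\Big)\le C|T|^{-p}.
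\]
The same holds with $\bY_t$ in place of $\bY_t^{[t]}$.
\end{lem}

\begin{proof}
We treat each entry separately. By continuity, dominated convergence and compactness, $\Theta$ is covered by finitely many sets $O$ for which $g^+=\sup_{\theta\in O}H(\cdot,\theta)$ and $g^-=\inf_{\theta\in O}H(\cdot,\theta)$ satisfy $E(g^+-g^-)(\bY_0)<\eps/3$. These functions are regular. By (\ref{trunc}), truncation changes their mean averages over $T$ by at most $C|T|^{-1}\sum_{t=1}^{|T|}\bar w_t$, which is below $\eps/3$ for large $|T|$. Now apply (\ref{burk}) and Markov's inequality to each $g^\pm$.
\end{proof}

The truncation error of the score is described by
\[
h_t(y,\theta)=\partial\ell(y^{[t]},\theta)-\partial\ell(y,\theta),\qquad
R(T)=\sum_{t\in T}\big(h_t(\bY_t,\theta_0)-b_t(\theta_0)\big).
\]
Since the full score is centred, $b_t(\theta)=E_\theta h_t(\bY_t,\theta)$. Also
\begin{equation}\label{dec}
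\partial\wh L(T,\theta_0)=S(T)+R(T)+B(T,\theta_0).
\end{equation}

\begin{lem}\label{key}
\begin{enumerate}
\item[(i)] $\|R(T)\|_2=o(\sqrt{|T|})$ as $|T|\to\infty$, uniformly in the position of $T$.
\item[(ii)] $\|b_t\|_\Theta\le Cr_t$.
\item[(iii)] On any convex subset of $\Theta$, $b_t$ is Lipschitz with a constant that tends to $0$ as $t\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Put $\mu_t^{(i)}=\Pi_{t-i}h_t(\bY_t,\theta_0)$, so that $R(T)=\sum_{i\ge0}\sum_{t\in T}\mu^{(i)}_t$. Lemma \ref{proj} and (\ref{trunc}) give $\|\mu_t^{(i)}\|_2\le C\min(\|\chi_0^{(i)}\|_2,\bar w_t)$. With $m=|T|$, orthogonality in $t$ yields
\[
\frac{\|R(T)\|_2}{\sqrt m}\le C\sum_{i\ge0}\min\Big\{\|\chi_0^{(i)}\|_2,\ \Big(\frac1m\sum_{t=1}^m\bar w_t^2\Big)^{1/2}\Big\}.
\]
This tends to $0$ by dominated convergence.

(ii) Use $|\lambda_t-\wh\lambda_t|\le\sum_{j\ge t}\alpha_jY_{t-j}$ and the Cauchy--Schwarz inequality in (\ref{bias}).

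(iii) In this part take $Y=Y^\theta$ and $Y'=Y^{\theta'}$. They are jointly stationary and coupled at all times. By A$_0(\Theta)$ and A$_1(\Theta)$,
\begin{equation}\label{lam}
|\lambda_t-\lambda'_t|\le C|\theta-\theta'|V(\bZ_t)+\sum_j\alpha_jD_{t-j}.
\end{equation}
The number $\nu(D_t)$ is finite and independent of $t$. Lemma \ref{coup} gives $\nu(D_t)\le C|\theta-\theta'|+a\nu(D_t)$, and hence
\begin{equation}\label{par}
\nu(D_t)\le C|\theta-\theta'|.
\end{equation}
For every integer $J\ge1$ and $z=y\vee y'$, we have
\[
|h_t(y,\theta)-h_t(y',\theta)|\le CV(z)^3\Big(\rho_t(z)\sum_{j<J}|y_j-y_j'|+\sum_{j\ge J}w_j|y_j-y'_j|\Big).
\]
Indeed, if the first sum vanishes, this follows from regularity. Otherwise that sum is at least $1$, because the coordinates are integers, and we bound $h_t(y,\theta)$ and $h_t(y',\theta)$ separately by (\ref{trunc}). By (\ref{weight}) and (\ref{par}),
\[
E|h_t(\bY_t,\theta)-h_t(\bY'_t,\theta)|\le C(J\bar w_t+\bar w_J)|\theta-\theta'|.
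\]
Applying (\ref{trunc}) to $\partial^2\ell$ gives $E|h_t(\bY_t',\theta)-h_t(\bY_t',\theta')|\le C\bar w_t|\theta-\theta'|$. So the Lipschitz constant is at most $C\inf_{J\ge1}(J\bar w_t+\bar w_J)$, which tends to $0$.
\end{proof}

\subsection{Proofs of the results on estimation}

Let $L(\theta)=E\ell_0(\theta)$. This function is continuous, and
\[
L(\theta_0)-L(\theta)=E\Big[\lambda_0(\theta_0)\log\frac{\lambda_0(\theta_0)}{\lambda_0(\theta)}-\lambda_0(\theta_0)+\lambda_0(\theta)\Big].
\]
By Id$(\Theta)$, $\theta_0$ is its unique maximizer. Conditioning on the past shows that $(\partial\ell_t(\theta_0))$ is a stationary ergodic martingale difference sequence with covariance $\Sigma$, and that $E\partial^2\ell_0(\theta_0)=-\Sigma$. By Var$(\Theta)$, $\Sigma$ is positive definite. The functional central limit theorem for such sequences \cite[Theorem 23.1]{Bil} shows that $\tau\mapsto n^{-1/2}\Sigma^{-1/2}S(T_{1,[n\tau]})$ converges in law to a standard Brownian motion.

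\begin{proof}[\bf Proof of Theorem \ref{cons}]
By Lemma \ref{key}(ii), $\|B(T,\cdot)\|_\Theta\le C\sum_{t=1}^{|T|}r_t=o(|T|)$. So every iterate in (\ref{est}) maximizes $\wh L(T,\cdot)/|T|$ up to a deterministic $o(1)$. Lemma \ref{ulln} and the uniqueness of the maximizer of $L$ now show that, with probability at least $1-C|T|^{-p}$, all the iterates are within $\eps$ of $\theta_0$. For $\wh\theta$ only the regularity of $\ell$ is used, and this holds with $w_j=\alpha_j$ for $j\ge1$.
\end{proof}

\begin{lem}\label{linear}
Put $U=S+R$ and $\wh U(T)=U(T)+B(T,\theta_0)$. For all $\eps\in(0,1)$ and $p>0$ there is $C$ such that, for every segment $T$, with probability at least $1-C|T|^{-p}$,
\begin{align*}
\big||T|(\wh\theta(T)-\theta_0)-\Sigma^{-1}\wh U(T)\big|&\le\eps|\Sigma^{-1}\wh U(T)|,\\
\big||T|(\wt\theta(T)-\theta_0)-\Sigma^{-1}U(T)\big|&\le1+\eps|\Sigma^{-1}U(T)|.
\end{align*}
\end{lem}

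\begin{proof}
Let $\eta=\eps/8$ and $m=|T|$. By enlarging $C$, we may suppose that $m$ is large. Choose a closed ball $\mathcal K\subset\Theta$ centred at $\theta_0$, of radius at most $1$, on which $|I_d+\Sigma^{-1}E\partial^2\ell_0(\theta)|\le\eta/2$. By Lemma \ref{key}(iii), $\Sigma^{-1}B(T,\cdot)/m$ is $\eta$-Lipschitz on $\mathcal K$. By Lemma \ref{ulln} and the preceding proof, with probability at least $1-Cm^{-p}$ all the iterates are interior to $\mathcal K$ and
\[
\sup_{\theta\in\mathcal K}|I_d+m^{-1}\Sigma^{-1}\partial^2\wh L(T,\theta)|\le\eta .
\]
We work on this event. Put $e_i=\theta^{(i)}-\theta_0$, $z=\Sigma^{-1}U(T)/m$ and $\wh z=\Sigma^{-1}\wh U(T)/m$.

The equation $\partial\wh L(T,\theta^{(0)})=0$ and (\ref{dec}) give $|e_0-\wh z|\le\eta|e_0|$. Hence $|e_0-\wh z|\le\eta|\wh z|/(1-\eta)$, which proves the first bound.

The equation $\partial\wh L(T,\theta^{(i+1)})=B(T,\theta^{(i)})$ gives $|e_{i+1}-z|\le\eta(|e_{i+1}|+|e_i|)$. Hence
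\[
|e_{i+1}-z|\le\frac\eta{1-\eta}\big(|e_i-z|+2|z|\big).
\]
The ratio is at most $1/7$. After $\lceil\log m\rceil$ steps we obtain
\[
|\wt\theta(T)-\theta_0-z|\le(1+|z|)/m+4\eta|z| .
\]
This proves the second bound for $m\ge2/\eps$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main}]
By stationarity, $S(T_n)/\sqrt{|T_n|}\toD\mathcal N(0,\Sigma)$. By Lemma \ref{key}(i), $R(T_n)=o_P(\sqrt{|T_n|})$. Apply Lemma \ref{linear} with $\eps$ arbitrarily small.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{sharp}]
Write $m=|T_n|$ and $B_n=B(T_n,\theta_0)$. Along a subsequence on which $B_n/\sqrt m\to b\in\R^d$, Lemmas \ref{key}(i) and \ref{linear} give the limit $\mathcal N(\Sigma^{-1}b,\Sigma^{-1})$. Along a subsequence on which $|B_n|/\sqrt m\to\infty$, they give
\begin{equation}\label{dom}
m(\wh\theta(T_n)-\theta_0)=\Sigma^{-1}B_n+o_P(|B_n|),
\end{equation}
so that $\sqrt m(\wh\theta(T_n)-\theta_0)$ is not tight. This proves the equivalence. Under (\ref{new}), $|B_n|\le C\sum_{t=1}^mr_t=o(\sqrt m)$.

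In model (\ref{lin}), evaluate everything at $\theta_0$ and put $\bar\beta_t=\sum_{j\ge t}\beta_j$. As in Lemma \ref{key}(ii), $|b_t|\le C\bar\beta_t$. The $\omega$-coordinate of $b_t$ is
\[
\sum_{j\ge t}\beta_j\,E\frac{Y_{t-j}}{\wh\lambda_t}\ \ge\ \bar\beta_t\,\frac{(E\sqrt{Y_0})^2}{EY_0},
\]
by the Cauchy--Schwarz inequality and $E\wh\lambda_t\le EY_0$. Therefore, uniformly in $T$,
\begin{equation}\label{order}
|B(T,\theta_0)|\asymp\sum_{t\in T}\bar\beta_t .
\end{equation}
Since $\bar\beta_t$ is non-increasing, $\sum_{t=1}^n\bar\beta_t=o(\sqrt n)$ is equivalent to $\bar\beta_n=o(n^{-1/2})$. This proves the second part. The third follows from (\ref{dom}) and $\sum_{t=1}^n\bar\beta_t\asymp n^{2-\gamma}$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{lan}]
Let $\theta_n=\theta_0+h_n/\sqrt n$. Passing to subsequences, we may suppose that $h_n$ converges. Let $\bar P_n$ be the law of $(Y_1,\dots,Y_n)$ when the past $(Y_t)_{t\le0}$ is stationary with parameter $\theta_0$ and the later values are generated with parameter $\theta_n$.

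\emph{Step 1: $\bar P_n-P^n_{\theta_n}\to0$ in total variation.} Couple $Y^{\theta_0}$ and $Y^{\theta_n}$ as in Lemma \ref{key}(iii). Both laws are obtained by applying the same kernel to the respective pasts. The Kullback--Leibler divergence between Poisson laws with means $\lambda,\lambda'\ge\underline c$ is at most $(\lambda-\lambda')^2/\underline c$. By convexity and the chain rule,
\[
\mathrm{KL}(\bar P_n\,|\,P^n_{\theta_n})\le\frac1{\underline c}\sum_{t=1}^n\Big\|\sum_{j\ge t}\alpha_jD_{t-j}\Big\|_2^2 .
\]
The variables $\zeta_s=D_s-|\lambda_s-\lambda'_s|$ are martingale differences. By (\ref{par}), their variance is $ED_0\le Cn^{-1/2}$. Iterating (\ref{lam}) gives
\[
0\le D_s\le\sum_{i\ge0}\psi_i\big(\zeta_{s-i}+Cn^{-1/2}V(\bZ_{s-i})\big),
\]
since the remainder after $k$ iterations has mean $a^kED_0$. Using orthogonality in $j$ for each fixed $i$, we find
\[
\Big\|\sum_{j\ge t}\alpha_jD_{t-j}\Big\|_2^2\le\frac C{\sqrt n}\sum_{j\ge t}\alpha_j^2+\frac Cn\,r_t^2 .
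\]
By (\ref{sq}), the sum over $1\le t\le n$ tends to $0$. Pinsker's inequality completes the step.

\emph{Step 2.} Let $\Lambda_n=\exp\sum_{t=1}^n(\ell_t(\theta_n)-\ell_t(\theta_0))$. Then $d\bar P_n/dP^n_{\theta_0}=E(\Lambda_n|Y_1,\dots,Y_n)$. By Taylor's formula and Lemma \ref{ulln},
\[
\log\Lambda_n=n^{-1/2}h_n^\top S(T_{1,n})-\tfrac12h_n^\top\Sigma h_n+o_P(1).
\]
The variables $\Lambda_n$ and their limit in law all have mean $1$, so $(\Lambda_n)$ is uniformly integrable. Put
\[
\Lambda_n^*=\exp\big(\sqrt n\,h_n^\top\Sigma(\wt\theta(T_{1,n})-\theta_0)-\tfrac12h_n^\top\Sigma h_n\big).
\]
This is a function of the observations, and $\Lambda_n-\Lambda_n^*=o_P(1)$ by Theorem \ref{main}. Hence, for every $x>0$,
\[
\limsup_nE\big|\Lambda_n-E(\Lambda_n|Y_1,\dots,Y_n)\big|\le2\limsup_nE|\Lambda_n-\Lambda_n^*\wedge x|\le2\sup_nE(\Lambda_n-x)_+ .
\]
The right side tends to $0$ as $x\to\infty$. With Step 1, this gives $dP^n_{\theta_n}/dP^n_{\theta_0}=\Lambda_n^*+o_P(1)$. Since $\log\Lambda_n^*$ is tight, we may take logarithms.
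\end{proof}

\subsection{Proof of Theorem \ref{null}}

Call $\varphi:(0,1]\to(0,\infty)$ \emph{admissible} if it is non-decreasing and
\[
c^*(\varphi)=\inf\Big\{c>0:\int_0^1\tau^{-1}e^{-c\varphi^2(\tau)/\tau}d\tau<\infty\Big\}<\infty .
\]
For $\varrho\in(0,1)$, put $\tau_l=\varrho^l$ and $s_l=\varphi^2(\tau_l)/\tau_l$. On $[\tau_{l+1},\tau_l]$ we have $\varrho s_{l+1}\le\varphi^2(\tau)/\tau\le s_l/\varrho$. Hence
\begin{equation}\label{series}
\sum_le^{-cs_l}<\infty\ \text{ if }c>c^*/\varrho,\qquad\sum_le^{-cs_l}=\infty\ \text{ if }c<\varrho c^* .
\end{equation}
In particular $s_l\to\infty$, and $\varphi(\tau)/\sqrt\tau\to\infty$ as $\tau\to0$.

Let $(J_k)_{1\le k\le n}$ be either of the two families $(T_{1,k})_k$ and $(T_{n-k+1,n})_k$. For a function $F$ of segments, put
\[
\|F\|_{n,\varphi}=\max_{1\le k\le n}\frac{|F(J_k)|}{\sqrt n\,\varphi(k/n)} .
\]
Since $\sqrt n\,\varphi(1/n)\to\infty$, terms that are $O_P(1)$ uniformly in $k$ are negligible in this norm.

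\begin{lem}\label{max}
Let $\varphi$ be admissible and $c^*=c^*(\varphi)$.
\begin{enumerate}
\item[(i)] If $g$ is regular and $F(T)=\sum_{t\in T}(g(\bY_t)-Eg(\bY_t))$, then $\|F\|_{n,\varphi}=O_P(1)$. This applies to $F=S$.
\item[(ii)] $\|R\|_{n,\varphi}=o_P(1)$.
\item[(iii)] For $x>\sqrt{2c^*}$,
\[
\lim_{\eta\to0}\limsup_nP\Big(\max_{k\le\eta n}\frac{|\Sigma^{-1/2}S(J_k)|}{\sqrt n\,\varphi(k/n)}>x\Big)=0 .
\]
\item[(iv)] $\limsup_{\tau\to0}|W_d(\tau)|/\varphi(\tau)\ge\sqrt{2c^*}$ a.s.
\end{enumerate}
\end{lem}

\begin{proof}
For real square-integrable martingale differences $(\mu_t)$ and a segment $J$, put
\[
\mu(J)=\sum_{t\in J}\mu_t,\qquad\langle\mu\rangle(J)=\frac13\sum_{t\in J}\big(\mu_t^2+2E(\mu_t^2\mid\text{past})\big).
\]
Let $\mu^*(J)$ be the maximum of $|\mu(J')|$ over the initial segments $J'$ of $J$. As observed by Delyon \cite{Del}, the inequality $e^{x-x^2/6}\le1+x+x^2/3$ makes $\exp(u\mu-u^2\langle\mu\rangle/2)$ a supermartingale along initial segments, for every real $u$. Therefore
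\begin{equation}\label{exp}
P\big(\mu^*(J)\ge x,\ \langle\mu\rangle(J)\le y\big)\le2e^{-x^2/(2y)}.
\end{equation}

Suppose that the filtration is $(\G_{t-i})_t$ and that $|\mu_t|\le\chi_t=\chi(N_{t-i},N_{t-i-1},\dots)$. We claim that
\begin{equation}\label{lil}
E\|\mu\|_{n,\varphi}\le C_\varphi\|\chi_0\|_2 .
\end{equation}
We may assume $\|\chi_0\|_2=1$. The maximal ergodic theorem, applied forwards or backwards in time, shows that $\langle\mu\rangle(J_k)\le yk$ for all $k$ with probability at least $1-1/y$. Take $\varrho=1/2$. For $n\tau_{l+1}<k\le n\tau_l$ we have $|\mu(J_k)|\le2\mu^*(J_{[n\tau_l]})$ and $\varphi(k/n)\ge\varphi(\tau_{l+1})$. So (\ref{exp}) gives
\[
P(\|\mu\|_{n,\varphi}>x)\le\frac1y+2\sum_{l\ge1}\exp\Big(-\frac{x^2s_l}{16y}\Big).
\]
Take $y=x^{3/2}$. By (\ref{series}) and $\inf_ls_l>0$, the series is $O(e^{-c\sqrt x})$ as $x\to\infty$. Integrating in $x$ proves (\ref{lil}). It extends to vectors coordinate by coordinate.

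(i) Apply (\ref{lil}) to $\Pi_{t-i}g(\bY_t)$ and sum over $i$, using Lemma \ref{proj}.

(ii) With $\mu_t^{(i)}$ as in Lemma \ref{key}, (\ref{lil}) gives $E\|\mu^{(i)}\|_{n,\varphi}\le C\|\chi^{(i)}_0\|_2$, which is summable in $i$. It is therefore enough to show that each of these terms tends to $0$. Fix $i$ and $t_0$, and put $G_t=CV(\bY_t)^3\rho_{t_0}(\bY_t)$. For $t\ge t_0$, (\ref{trunc}) gives
\[
|\mu_t^{(i)}|\le E(G_t|\G_{t-i})+E(G_t|\G_{t-i-1}).
\]
Applying (\ref{lil}) to $\mu^{(i)}_t\mathbf 1_{t\ge t_0}$, we get
\[
E\|\mu^{(i)}\|_{n,\varphi}\le C\bar w_{t_0}+\frac{Ct_0}{\sqrt n\,\varphi(1/n)} .
\]
Let $n\to\infty$ and then $t_0\to\infty$.

(iii) Using a fine finite net of the unit sphere and decreasing $x$ slightly, it suffices to treat $\mu_t=u^\top\Sigma^{-1/2}\partial\ell_t(\theta_0)$ for a unit vector $u$. Write $x=x_1+2x_2$ with $x_1>\sqrt{2c^*}$ and $x_2>0$. Let $\delta>0$ be small and $\varrho=1-\delta$. By the ergodic theorem there is $k_0$, independent of $n$, such that with probability at least $1-\delta$,
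\[
|\langle\mu\rangle(J_k)-k|\le\delta k\qquad\text{for }k_0\le k\le n .
\]
The indices $k<k_0$ are negligible. Consider a non-empty block $\{k\ge k_0:n\tau_{l+1}<k\le n\tau_l\}$, with endpoints $k_-\le k_+$. Within the block,
\[
|\mu(J_k)|\le|\mu(J_{k_-})|+2\mu^*(J_{k_+}\setminus J_{k_-}).
\]
On the event above, $\langle\mu\rangle(J_{k_-})\le(1+\delta)n\tau_l$ and $\langle\mu\rangle(J_{k_+}\setminus J_{k_-})\le3\delta n\tau_l$. By (\ref{exp}), the block contributes a probability of at most
\[
2\exp\Big(-\frac{x_1^2\varrho\,s_{l+1}}{2(1+\delta)}\Big)+2\exp\Big(-\frac{x_2^2\varrho\,s_{l+1}}{6\delta}\Big).
\]
For small $\delta$, this is summable in $l$ by (\ref{series}). Only blocks with $\tau_{l+1}<\eta$ occur. So the double limit is at most $\delta$, and $\delta$ is arbitrarily small.

(iv) Since $\tau/\varphi(\tau)\to0$, we may replace $W_d$ by a real Brownian motion $W$. Let $0<x<\sqrt{2c^*}$. Choose $\varrho$, $c$ and an integer $M$ with $x^2/(2(1-\varrho^M))<c<\varrho c^*$. For large $l$, the event
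\[
\{W(\tau_l)-W(\tau_{l+M})>x\varphi(\tau_l)\}
\]
has probability at least $e^{-cs_l}$. By (\ref{series}), these probabilities have infinite sum along some residue class modulo $M$. The events in this class are independent, so infinitely many of them occur.

Fix $l_0$. The event that $l$ is the first such index after $l_0$ is independent of $W(\tau_{l+M})$, and this variable is non-negative with probability $1/2$. Hence, with probability at least $1/2$, $W(\tau_l)>x\varphi(\tau_l)$ for some $l>l_0$. Let $l_0\to\infty$ and apply Blumenthal's zero--one law.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{null}]
1. Put $A(T)=|T|(\wt\theta(T)-\theta_0)$ and $\mathcal E=A-\Sigma^{-1}S$. We first show that, for admissible $\varphi$,
\begin{equation}\label{unif}
\|\mathcal E\|_{n,\varphi}=o_P(1),\qquad\max_{T\subset T_{1,n}}|\mathcal E(T)|=o_P(\sqrt n).
\end{equation}
By Lemma \ref{linear}, with probability at least $1-C|T|^{-p}$,
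\begin{equation}\label{err}
|\mathcal E(T)|\le1+\eps|\Sigma^{-1}S(T)|+2|\Sigma^{-1}R(T)| .
\end{equation}
Taking $p=2$, this holds for all $J_k$ with $k\ge k_0$ with probability at least $1-C/k_0$. The terms with $k<k_0$ are $O_P(1)$. So Lemma \ref{max}(i) and (ii) give the first claim.

Taking $p=9$, (\ref{err}) holds for all $T\subset T_{1,n}$ with $|T|\ge n^{1/4}$, with probability tending to $1$. On shorter segments,
\[
|\mathcal E(T)|\le Cn^{1/4}\big(1+\max_{1\le t\le n}|\partial\ell_t(\theta_0)|\big)=o_P(\sqrt n),
\]
because the score has moments of all orders. Since $S$ and $R$ are additive, Lemma \ref{max} with $\varphi\equiv1$ gives the second claim.

Theorem \ref{cons} and Lemma \ref{ulln} show that $\wh\Sigma_n\to\Sigma$ in probability. Put
\[
X_n(k/n)=n^{-1/2}\Sigma^{-1/2}\Big(S(T_{1,k})-\frac knS(T_{1,n})\Big),\qquad X_n(0)=0 .
\]
Its linear interpolation converges in law to $W_d$. By (\ref{unif}), uniformly in $0\le j<k\le n$,
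\[
\frac{k-j}{\sqrt n}\,\Sigma^{1/2}\big(\wt\theta(T_{j+1,k})-\wt\theta(T_{1,n})\big)=X_n(k/n)-X_n(j/n)+o_P(1).
\]
This gives the limit of $\wt M_n$. Taking $j=0$, and then $k=n$, shows that $\wt Q_n^{(1)}$ and $\wt Q_n^{(2)}$ both equal $\max_k|X_n(k/n)|^2+o_P(1)$. This gives their joint limit.

For $\wt C_n$, let $\varphi_0(\tau)=q(\tau)$ and $\varphi_1(\tau)=q(1-\tau)$ near $0$, and extend them by constants. Both are admissible, and
\[
\frac{1-\tau}{q(\tau)}\le\frac C{\varphi_0(\tau)},\qquad\frac\tau{q(\tau)}\le\frac C{\varphi_1(1-\tau)} .
\]
Moreover,
\[
\frac{k(n-k)}n\big(\wt\theta(T_{1,k})-\wt\theta(T_{k+1,n})\big)=\Big(1-\frac kn\Big)A(T_{1,k})-\frac knA(T_{k+1,n}).
\]
So (\ref{unif}) gives $\wt C_n^{1/2}=\zeta_n+o_P(1)$, where $\zeta_n=\max_k|X_n(k/n)|/q(k/n)$ is tight by Lemma \ref{max}(i).

Let $\zeta=\sup_\tau|W_d(\tau)|/q(\tau)$ and $x^*=\max_{i=0,1}\sqrt{2c^*(\varphi_i)}$. The maximum over $\eta\le k/n\le1-\eta$ converges in law to the supremum over $[\eta,1-\eta]$, which increases to $\zeta$ as $\eta\to0$. Hence $\liminf_nP(\zeta_n>x)\ge P(\zeta>x)$ for all $x$.

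For $x>x^*$, the probability that the maximum over the two end ranges exceeds $x$ vanishes as $n\to\infty$ and then $\eta\to0$. This follows from Lemma \ref{max}(iii), since $\tau/q(\tau)\to0$ at $0$ and $(1-\tau)/q(\tau)\to0$ at $1$. Hence $\limsup_nP(\zeta_n>x)\le P(\zeta\ge x)$. For $x\le x^*$ the same bound is trivial, because $\zeta\ge x^*$ a.s.\ by Lemma \ref{max}(iv) and time reversal. Thus $\zeta_n\toD\zeta$.

2. Under (\ref{new}), $|B(T,\theta_0)|=o(\sqrt{|T|})$ uniformly in the position of $T$. Since $\sqrt\tau/\varphi(\tau)$ is bounded, $\|B(\cdot,\theta_0)\|_{n,\varphi}\to0$. The proof above therefore applies to $\wh\theta$, with $R+B(\cdot,\theta_0)$ in place of $R$.

3. Fix $\tau\in(0,1/2]$ and put $k=[n\tau]$. By (\ref{dom}) and (\ref{order}), with probability tending to $1$,
\[
|\wh\theta(T_{1,k})-\theta_0|\ge c(n\tau)^{1-\gamma},\qquad
|\wh\theta(T_{k+1,n})-\theta_0|+|\wh\theta(T_{1,n})-\theta_0|\le Cn^{1-\gamma},
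\]
where $c,C$ do not depend on $\tau$. Choose $\tau$ with $c\tau^{1-\gamma}>2C$. Then both statistics are at least a positive multiple of $n^{3-2\gamma}$, with probability tending to $1$.
\end{proof}

\subsection{Proofs of the results under the alternative}

\begin{proof}[\bf Proof of Theorem \ref{alt}]
In scheme (a), put $Y_t=Y_t^{(1)}$ for $t\le0$. In scheme (b), put $Y^{(j)}=Y^{\theta_j^*}$. In both cases, (\ref{drift}) bounds the moments of $Y_t$ uniformly in $t$ and $n$. Let $\delta_k$ equal a large constant for $k\le0$, and let $\delta_k=\sum_i\alpha_i\delta_{k-i}$ for $k\ge1$. This sequence is bounded and $\limsup\delta_k\le a\limsup\delta_k$, so $\delta_k\to0$. We have
\[
E|Y_t-Y_t^{(j)}|\le\delta_{t-t_{j-1}^*}\qquad\text{for }t\le t_j^* .
\]
This is trivial in scheme (a), and follows by induction on $t$ in scheme (b). Hence $n^{-1}\sum_{t\in T_j^*}E|\bY_t-\bY_t^{(j)}|_w\to0$. By regularity, the Cauchy--Schwarz inequality and the moment bounds, for $H=\ell$ or $\Gamma$,
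\[
\frac1n\sum_{t\in T_j^*}E\big\|H(\bY_t^{[t]},\theta)-H((\bY_t^{(j)})^{[t]},\theta)\big\|_\Theta\to0 .
\]
Lemma \ref{ulln} now shows that, for fixed $0\le\sigma<\tau\le1$, the function $n^{-1}\wh L(T_{[n\sigma]+1,[n\tau]},\cdot)$ converges uniformly, in probability, to
\[
L_{\sigma,\tau}=\sum_j\mathrm{Leb}\big((\sigma,\tau]\cap(\tau_{j-1}^*,\tau_j^*]\big)\,L_j .
\]
Let $\mathcal M_{\sigma,\tau}$ be the compact set of maximizers of $L_{\sigma,\tau}$. Since $\|B(T,\cdot)\|_\Theta=o(|T|)$, the distance from either estimator on this segment to $\mathcal M_{\sigma,\tau}$ tends to $0$ in probability.

By Var$(\Theta)$ and compactness, $E\Gamma(\bY_0^{(1)},\theta)$ is positive definite uniformly in $\theta$. The terms coming from the first regime therefore keep the smallest eigenvalue of $\wh\Sigma_n$ above a positive constant, with probability tending to $1$.

1. The estimators on $T_1^*$ and $T_2^*$ have distinct limits, so they cannot both be close to the estimator on $T_{1,n}$. Both segments have length of order $n$, and the claim follows.

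2. Consider the property
\begin{equation}\label{star}
\theta_1^*\in\mathcal M_{0,\tau}\cap\mathcal M_{\tau,1}\qquad\text{for all }\tau\in(0,1).
\end{equation}
With $\tau=\tau_{K-1}^*$, it implies $\theta_1^*=\theta_K^*$. It also implies $\partial L_{0,\tau}(\theta_1^*)=0$ for all $\tau$, and hence $\partial L_j(\theta_1^*)=0$ for all $j$. So (\ref{star}) fails under our hypothesis.

Consequently, for some $\tau$, the estimator on $T_{1,[n\tau]}$ or on $T_{[n\tau]+1,n}$ stays away from the estimator on $T_1^*$. This gives the claim for $\wt Q_n$ and $\wh Q_n$, as in the first part.

Suppose that $\mathcal M_{0,\tau}\cap\mathcal M_{\tau,1}$ were non-empty for every $\tau$. Since $L_{0,1}=L_{0,\tau}+L_{\tau,1}$, each intersection would equal $\mathcal M_{0,1}$. The choice $\tau=\tau_1^*$ would identify this set as $\{\theta_1^*\}$, which gives (\ref{star}). So the two compact sets are disjoint for some $\tau$. Taking $k=[n\tau]$ proves the claim for $\wt C_n$ and $\wh C_n$.

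Finally, if $\Theta$ is convex and $f_\theta$ is affine in $\theta$, then $L_2$ is concave. Its only critical point is its unique maximizer $\theta_2^*\ne\theta_1^*$.
\end{proof}

\begin{proof}[\bf Proof of Proposition \ref{counter}]
We have $f_\theta\ge1/3$ and $a=4/9$. The intercept and slope of $f_\theta$ determine $\theta$, and $\partial\lambda_0(\theta)=1-6\theta+2\theta Y_{-1}$ is never a.s.\ zero. So B holds. Both stationary regimes have mean $1$, since $f_0=1$ and $f_{1/2}(y)=3/4+y_1/4$. Lemma \ref{max}(i), applied to each regime, gives
\begin{equation}\label{sum}
\max_{T\subset T_{1,n}}\Big|\sum_{t\in T}(Y_t-1)\Big|=O_P(\sqrt n).
\end{equation}
By Taylor's formula,
\[
\ell(y,\theta)-\ell(y,0)=\theta(y_0-1)+\theta^2H(y,\theta),\qquad H(y,\theta)=\int_0^1(1-s)\,\partial^2\ell(y,s\theta)\,ds .
\]
In the outer regimes, the mean of $H$ is $(L_1(\theta)-L_1(0))/\theta^2$, with value $-1/2$ at $\theta=0$. It is continuous and negative, hence at most $-3c$ for some $c>0$. In the middle regime it is bounded. The middle regime occupies a fraction at most $4\delta+o(1)$ of any initial or final segment of $T_{1,n}$.

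Lemma \ref{ulln} holds for $H$, because it holds uniformly in $\theta$ for $\partial^2\ell$. By a union bound, it applies simultaneously to all segments of length at least $n^{1/4}$ within a regime. Shorter pieces, and the two terms that straddle a break, contribute $o_P(\sqrt n)$ by the moment bounds. So for small $\delta$, with probability tending to $1$,
\[
\sum_{t\in T}H(\bY_t^{[t]},\theta)\le-c|T|
\]
for all $\theta$ and all initial or final segments with $|T|\ge\sqrt n$.

Here $b_t=0$ for $t\ge2$, so $B(T,\theta)$ is bounded. Comparing the criterion in (\ref{est}) at a maximizer with its value at $0$ shows that every iterate satisfies
\[
c|T|\,|\theta^{(i)}|\le\Big|\sum_{t\in T}(Y_t-1)\Big|+C .
\]
For $|T|<\sqrt n$, we trivially have $|T||\theta^{(i)}|\le\sqrt n$. By (\ref{sum}), $|T|(|\wh\theta(T)|+|\wt\theta(T)|)=O_P(\sqrt n)$ uniformly over initial and final segments. Since $\wh\Sigma_n=O_P(1)$, the four statistics are $O_P(1)$.
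\end{proof}

\end{document}
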